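# Competitive Admission in Payment Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The operator of a payment channel network receives payments one at a time, and must either reject each payment or route it immediately. Routing a payment uses up capacity in one direction of a channel and creates capacity in the other. The goal is to accept as many payments as possible. Bienkowski, Dallot, Danelski, Pacut and Schmid recently obtained a logarithmic competitive ratio for a single channel, and left the case of a network open.

We give a deterministic competitive algorithm for every network with sufficiently large capacities, and a lower bound for every network that also applies to randomized algorithms. The two bounds match up to a constant whenever all pairs of users are comparably well connected. For payment sizes in $[1,m]$, the optimal ratio is then $\Theta(\frac{\Delta}{\sigma}\log 2m)$, where $\Delta$ is the largest amount that one user can send and $\sigma$ is the value of the sparsest cut. With $n$ users this is $\Theta(n\log 2m)$ on a star or an expander, and $\Theta(n^2\log 2m)$ on a path. In contrast, the ratio can be exponential in $n$ if capacities are very uneven or if routes are prescribed.

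## 1 Introduction

Suppose that a company settles payments among $n$ users over a network of *channels*, as in the Lightning Network. The two endpoints of a channel have each deposited funds in it. A payment crosses the channel by moving funds from one endpoint to the other, so once an endpoint runs dry, nothing more can leave it until something comes back. The company does not know which payments will be requested next, and would like to complete as many as it can.

We model the network as an undirected graph with capacities $B_e$. The net flow on a channel $e$ starts at $0$ and must stay in $[-B_e,B_e]$. At each step a payment arrives with a sender, a receiver and a size in $[1,m]$. The algorithm either rejects it or routes it along a path of its choice. We call this the *online payment admission problem*. On a star, it also describes a vehicle sharing system with instantaneous one-way trips and a bounded number of docks per station.

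For a single channel of capacity $B$, Bienkowski et al. [7] gave an $O(\log B)$-competitive algorithm when $m\le B/\ln B$, and an $\Omega(\log m)$ lower bound. They asked for an extension to full networks, where payments are routed across many channels.

The usual way to pass from one link to a network is to give every link an exponential price and accept requests that have a cheap path [3]. Here this runs into two problems. Prices can be negative, so a rebate on one channel can hide the cost of exhausting another. Moreover, the input can be arbitrarily long. If a deterministic algorithm ever refuses payments in both directions between two users, the optimum can pass money back and forth between them forever.

### 1.1 Our results

For a set $S$ of users, let $\bar S$ be the remaining users, and let $b(S)$ be the minimum capacity of a cut separating $S$ from $\bar S$. Let $\lambda(s,t)$ be the value of a maximum $s$–$t$ flow. Our lower bounds are stated in terms of

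$$\rho=\max_{S}\ \frac{1}{b(S)}\sum_{s\in \bar S,\ t\in S}\lambda(s,t).$$

This is the worst overload of a cut when all pairs send their maximum flows simultaneously. Our upper bound uses a parameter $\Gamma$, the ratio of a weighted maximum degree to a weighted sparsest cut (see Section 2).

**Theorem 1.1 (Main Theorem, informal).** *Every network with large enough capacities has a deterministic $O(\Gamma\log 2m)$-competitive algorithm. We have $\Gamma=O(\rho)$ in each of the following cases.*

- ***Evenly connected networks:*** *$\max_u b(\{u\})=O(\min_{s,t}\lambda(s,t))$. This includes all bounded-degree networks with comparable capacities.*
- ***Sparse networks:*** *all nodes are users, all capacities are equal, and the graph has bounded arboricity. This includes trees and planar graphs.*

**Theorem 1.2 (Lower Bound, informal).** *On every network, every deterministic or randomized algorithm has competitive ratio $\Omega(\rho\log 2m)$, and $\rho\ge n-1$. On some trees with uneven capacities the ratio is $2^{\Omega(n)}$, even for $m=1$.*

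Thus the optimal ratio is $\Theta(\rho\log 2m)$ on each individual network in the two classes. If the goal is to maximize the accepted volume, it is $\Theta(\rho)$. The table gives examples with equal capacities.

| Network | $\rho$ |
|---|---|
| Star with users at the leaves; complete graph | $n-1$ |
| Bounded-degree expander | $\Theta(n)$ |
| Hypercube | $\frac n2\log_2 n$ |
| Square grid | $\Theta(n^{3/2})$ |
| Path; cycle | $\lfloor n^2/4\rfloor$ |

For unit payments we obtain a sharper result. On stars, complete graphs, hypercubes and cycles, among others, the optimal ratio lies between $\rho$ and $\rho+1+o(1)$ as the (integer) capacities grow.

Our algorithm relies on two assumptions, and we show that neither can be dropped.

1. **Large capacities.** For evenly connected networks we need $b(S)\ge Cm\log(2m)\,|S||\bar S|$ for all $S$, where $C$ is a constant. If some $S$ has $b(S)<\frac m2|S||\bar S|$, then no deterministic algorithm has a finite ratio.
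2. **Free choice of routes.** If each payment comes with a prescribed path, the ratio is exponential even on a ladder with equal capacities.

We do not determine the optimal ratio outside the two classes above. We also leave open whether randomization can relax the first assumption.

### 1.2 Techniques

**Prices.** We assign prices to users. Imagine a small virtual channel between every two users, across which the price difference grows exponentially with the flow. The actual balances determine an equilibrium flow in this virtual network, and hence a price $p_u$ for each user $u$. We accept a payment from $s$ to $t$ if its reward per unit is at least $p_t-p_s$. This keeps every real cut at most half full, which guarantees that a route exists.

**Price movement.** The prices form a dual solution whose main cost is their total movement. The difficulty is that a single payment moves all $n$ prices. Their derivative is the potential vector of an electrical flow in the virtual network. Because prices are exponential, the resistance between $u$ and $x$ is $1+|p_u-p_x|$ up to a truncation, and *these resistances satisfy the triangle inequality*. A maximum principle then shows that all prices together move at a rate of order at most $1+|p_t-p_s|$, with no dependence on $n$.

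**Lower bounds.** A competitive algorithm must always keep some room to move money between every two users. A convexity argument shows that different pairs cannot share this room: across any cut, their requirements add up.

### 1.3 Related Work

**A single channel.** The closest work is [7], whose model and objective we adopt. Our Lemma 4.3 adapts their phases of geometrically decreasing payment sizes. Without bounds on the sizes, no algorithm is competitive even on one channel [2]. Bastankhah et al. [6] study a cost minimization version in which the channel can be recharged and rebalanced.

**Networks.** Dandekar et al. [9] observed that the feasibility of a payment in a credit network depends only on net balances, and analyzed random payments. Sivaraman et al. [13] use channel prices for routing. Kanoria and Qian [10] price the nodes of a closed network under stochastic demand. In a different adversarial model, with a single sender and a single receiver, Bunn and Ostrovsky [8] show that the optimal throughput ratio is linear in the number of nodes.

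**Exponential prices and duality.** Exponential pricing for admission control goes back to Awerbuch, Azar and Plotkin [3]. Azar, Buchbinder, Levin and Vardi [4] analyze it for an inventory that is both depleted and replenished. We use two steps of their analysis: fitting a dual that pays for price movement, and using a nonnegative convex potential to charge replenishing steps to depleting ones. Their theorem needs free disposal and an augmented benchmark, neither of which is available here.

**Other.** The exact case of Lemma 4.2 is essentially Bárány's zonotope bound for balancing games [5]. We prove a version that tolerates errors. The invariant in Section 3.2 is of the kind used for greedy edge orientation by Ajtai et al. [1]. Lemma 3.3 is in the spirit of gradient estimates for graphs of positive Ollivier curvature [11, 12].

## 2 Preliminaries

**Problem Statement.** We are given a connected graph $G=(V,E)$, capacities $B_e\ge m$, and a set $T\subseteq V$ of $n\ge2$ users. The other nodes only forward payments. Each channel carries a net flow, initially $0$, whose absolute value may never exceed $B_e$. The *residual capacity* of $e$ in a given direction is $B_e$ minus the net flow in that direction.

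Payment $j$ has distinct users $s_j$ and $t_j$ as sender and receiver, and a size $a_j\in[1,m]$. To accept it, the algorithm sends $a_j$ units along an $s_j$–$t_j$ path. An algorithm is $c$-competitive if $\mathrm{OPT}\le c\cdot\mathbb E[\mathrm{ALG}]+\beta$ on every input, where $\beta$ does not depend on the input.

Our upper bound allows a more general objective. Each payment has a *rate* $v_j\in[1,U]$ and earns $a_jv_j$ if accepted. Counting payments corresponds to $v_j=m/a_j$ and $U=m$, and maximizing volume corresponds to $U=1$. Our lower bounds are for counting payments.

**Additional Notation.** The *balance* $r_u$ of user $u$ is the amount it has received minus the amount it has sent. We write $r(S)=\sum_{u\in S}r_u$, $b(u)=b(\{u\})$, and $e_u$ for a unit vector. Maxima and minima over $S$ range over nonempty proper subsets of $T$. The net flow into a set $X\subseteq V$ equals $r(X\cap T)$. Hence every feasible solution, even one that splits payments among paths, satisfies

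$$|r(S)|\le b(S)\quad\text{for all } S. \tag{1}$$

Fix any weights $\mu_u\ge1$ on the users, and define

$$\Delta=\max_u\frac{b(u)}{\mu_u},\qquad \sigma=\min_S\frac{b(S)}{\mu(S)\mu(\bar S)},\qquad \Gamma=\frac{\Delta}{\sigma}.$$

Scaling all capacities changes neither $\Gamma$ nor $\rho$.

**Observation 2.1.**

1. *Every network has $\rho\ge n-1$.*
2. *For $\mu\equiv1$, we have $\Gamma\le\rho\cdot\max_u b(u)/\min_{s,t}\lambda(s,t)$.*
3. *Suppose that $T=V$, all capacities equal $B$, and every set $X$ of nodes spans at most $h|X|$ channels. Then $\mu_u=\deg(u)$ gives $\Gamma\le(8h^2+4h)\rho$.*

*Proof.* For (1), let $S$ minimize $b(S)$. Then every $\lambda(s,t)$ is at least $b(S)$, and $|S||\bar S|\ge n-1$. For (2), the set attaining $\sigma$ shows that $\rho\ge\min_{s,t}\lambda(s,t)/\sigma$.

For (3), we have $\Delta=B$. Suppose that $|S|\le n/2$ and that $k$ channels leave $S$. Then $\mu(S)\le2h|S|+k$ and $\mu(\bar S)\le2hn$, so

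$$\frac{\Delta\,\mu(S)\mu(\bar S)}{b(S)}\le \frac{4h^2n|S|}{k}+2hn.$$

Finally, $\rho\ge n|S|/(2k)$ and $\rho\ge n/2$. ∎

## 3 The Algorithm

This section proves the following formal version of our upper bounds. Together with Observation 2.1, it implies Theorem 1.1.

**Theorem 3.1.**

- ***General payments:*** *Let $\eta=1+\ln(4U)$. Under Assumption 3.2, there is a deterministic algorithm with $\mathrm{OPT}\le(15+2688\,\eta\,\Gamma)\cdot\mathrm{ALG}$.*
- ***Unit payments:*** *Suppose that $m=U=1$, $\mu\equiv1$, the capacities are integers, and $\sigma\ge1$. Then there is a deterministic algorithm with competitive ratio $1+\frac{2\Delta+1}{\lfloor2\sigma\rfloor-1}$.*

*Both bounds hold against an optimum that may accept fractions of payments and split them among paths.*

### 3.1 General Payments

**Assumption 3.2 (Large capacities).** *We have $\sigma\ge384\,\eta m$, and $B_e\ge2m$ for every channel.*

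Set $Q=4U$ and $w=\sigma/(24\eta)$, so that $w\ge16m$. Define

$$D(x)=\max\Big\{1+|x|,\ \frac{(1+|x|)^2}{Q}\Big\},\qquad \ell(x)=\int_0^x\frac{dy}{D(y)}.$$

The function $\ell$ is odd and increasing. It equals $\ln(1+x)$ on $[0,Q-1]$, and $|\ell|<1+\ln Q=\eta$ everywhere. Given balances $r$, the prices $p=p(r)$ are the solution of

$$r_u=w\mu_u\Big(\frac{p_u}{Q}+\sum_{x\in T}\mu_x\,\ell(p_u-p_x)\Big)\qquad\text{for all }u\in T. \tag{2}$$

The term $w\mu_u\mu_x\ell(p_u-p_x)$ is the flow on the virtual channel from $x$ to $u$.

> **Algorithm 1.** When payment $(s,t,a,v)$ arrives:
>
> 1. Compute the prices $p(r)$ of the current balances.
> 2. If $p_t-p_s\le v$, accept the payment and route it along any $s$–$t$ path of residual capacity at least $a$.
> 3. Otherwise, reject it.

To see that the prices are well defined, let $L(x)=\int_0^x\ell(y)\,dy$ and

$$F(p)=w\Big(\sum_u\frac{\mu_up_u^2}{2Q}+\sum_{\{u,x\}}\mu_u\mu_xL(p_u-p_x)\Big).$$

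Equation (2) says that $r=\nabla F(p)$. Since $F$ is strongly convex and twice continuously differentiable, $p(r)$ exists, is unique, and is continuously differentiable on $\mathbb R^T$. The conjugate $\Phi(r)=\max_p\{\langle r,p\rangle-F(p)\}$ satisfies

$$\Phi\ge0,\qquad\Phi(0)=0,\qquad\nabla\Phi(r)=p(r). \tag{3}$$

We begin with the estimate that controls price movement.

**Lemma 3.3.** *Suppose that $p,f\in\mathbb R^T$ satisfy*

$$\Big|\frac{f_u}{Q}+\sum_x\mu_x\frac{f_u-f_x}{D(p_u-p_x)}\Big|\le1\qquad\text{for all }u. \tag{4}$$

*Then $f_t-f_s\le8(1+|p_t-p_s|)$ for all users $s,t$.*

*Proof.* Write $d_{ux}=1+|p_u-p_x|$ and $D_{ux}=D(p_u-p_x)$. The numbers $d_{ux}$ satisfy the triangle inequality. Applying (4) where $f$ is largest and where it is smallest gives $|f_u|\le Q$ for all $u$.

Let the pair $(u,y)$ maximize $C=(f_u-f_y)/d_{uy}$, and suppose for contradiction that $C>8$. Then $d_{uy}<Q/4$, so $D_{uy}=d_{uy}$. Subtracting the expression in (4) at $y$ from the one at $u$ gives

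$$2\ge\frac{f_u-f_y}{Q}+(\mu_u+\mu_y)C+\sum_{x\ne u,y}\mu_x\tau_x,\qquad\text{where }\ \tau_x=\frac{f_u-f_x}{D_{ux}}+\frac{f_x-f_y}{D_{yx}}.$$

It suffices to show that every $\tau_x$ is nonnegative, since the right side then exceeds $16$.

This is clear if $f_y\le f_x\le f_u$. The two remaining cases are symmetric under negating $f$ and exchanging $u$ with $y$, so assume that $h=f_x-f_u>0$. Then $\tau_x=(h+Cd_{uy})/D_{yx}-h/D_{ux}$, and we must show that

$$\frac{D_{yx}}{D_{ux}}\le1+\frac{Cd_{uy}}{h}.$$

Suppose first that $d_{yx}\le Q$. By the choice of $(u,y)$ we have $h\le Cd_{ux}$, so

$$\frac{D_{yx}}{D_{ux}}\le\frac{d_{yx}}{d_{ux}}\le1+\frac{d_{uy}}{d_{ux}}\le1+\frac{Cd_{uy}}{h}.$$

Suppose next that $d_{yx}>Q$. Then $d_{ux}>3Q/4$, and $z=d_{uy}/d_{ux}$ is less than $1/3$. Using $h\le2Q$ and $C>8$,

$$\frac{D_{yx}}{D_{ux}}\le\frac{d_{yx}^2}{d_{ux}^2}\le(1+z)^2\le1+3z\le1+\frac{4d_{uy}}{Q}\le1+\frac{Cd_{uy}}{h}.\qquad∎$$

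In the analysis we execute an accepted payment $(s,t,a,v)$ continuously. For $\xi\in[0,a]$, let $p(\xi)$ be the prices of $r+\xi(e_t-e_s)$, and let $\gamma(\xi)=p_t(\xi)-p_s(\xi)$.

**Lemma 3.4.** *For every accepted payment and all $\xi,\xi'\in[0,a]$:*

1. *$\sum_u\mu_u|p'_u(\xi)|\le\frac8w(1+|\gamma(\xi)|)$.*
2. *$1+|\gamma(\xi)|\le2(1+|\gamma(\xi')|)$.*
3. *$\gamma(\xi)\le3v$.*

*Proof.* Let $H=\nabla^2F(p(\xi))$, so that $Hp'=e_t-e_s$. Let $f$ solve $(Hf)_u=w\mu_u\operatorname{sign}(p'_u)$. Differentiating (2) shows that $(Hf)_u/(w\mu_u)$ is the expression in (4), so Lemma 3.3 applies. Since $H$ is symmetric,

$$w\sum_u\mu_u|p'_u|=\langle Hf,p'\rangle=f_t-f_s\le8(1+|\gamma|).$$

This proves (1). As $\mu\ge1$, it also gives $|\gamma'|\le\frac8w(1+|\gamma|)$. Hence $\ln(1+|\gamma|)$ varies by at most $8a/w\le1/2$ during the payment, which proves (2).

For (3), recall that $\gamma(0)\le v$. If $\gamma(\xi)>v$, then $\gamma(\xi')=v$ for some $\xi'$, and (2) gives $\gamma(\xi)\le2v+1\le3v$. ∎

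The acceptance rule never inspects the real channels, so we must show that the path in Step 2 exists.

**Lemma 3.5.** *Algorithm 1 can route every payment that it accepts. At all times,*

$$r(S)<12\eta w\,\mu(S)\mu(\bar S)\le b(S)/2\qquad\text{for all nonempty }S\subsetneq T. \tag{5}$$

*Proof.* The second inequality follows from the definitions of $w$ and $\sigma$. The first holds initially. Assume that it holds just before a payment from $s$ to $t$ is accepted.

**A route exists.** Let $X$ be the set of nodes that cannot be reached from $s$ along channels of residual capacity at least $a$, and suppose that $t\in X$. Every channel entering $X$ carries more than $B_e-a\ge B_e/2$ into $X$. Thus $r(X\cap T)>b(X\cap T)/2$, contradicting (5).

**The invariant is preserved.** Suppose otherwise, and stop the payment at the first moment when the first inequality of (5) becomes an equality for some set $S$. Then $t\in S$ and $s\notin S$. At this moment the weak inequality holds for all sets, including $\emptyset$ and $T$.

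Take nonempty sets $A\subseteq S$ and $A'\subseteq\bar S$. Comparing $S$ with $S\setminus A$ and with $S\cup A'$ gives

$$\frac{r(A)}{\mu(A)}\ge12\eta w\big(\mu(\bar S)-\mu(S)+\mu(A)\big),\qquad\frac{r(A')}{\mu(A')}\le12\eta w\big(\mu(\bar S)-\mu(S)-\mu(A')\big).$$

Therefore

$$\frac{r(A)}{\mu(A)}-\frac{r(A')}{\mu(A')}\ge12\eta w\,\mu(A\cup A'). \tag{6}$$

Let $g(y)=y/Q+\sum_x\mu_x\ell(y-p_x)$. This function is increasing, and $r_u=w\mu_u\,g(p_u)$. Taking $A=\{t\}$ and $A'=\{s\}$ in (6) shows that $p_t>p_s$. By Lemma 3.4(3), we also have $p_t-p_s\le Q$.

For $k\ge0$, let $N_k$ be the total weight of the users whose price is within $2^kQ$ of $p_s$. Both $s$ and $t$ are counted, so $N_0\ge2$. Choose $k$ to maximize $N_k/2^k$, and put $R=2^kQ$. Apply (6) to the users counted by $N_k$, divided between $A$ and $A'$ according to membership in $S$. We obtain

$$12\eta N_k\le g(p_s+R)-g(p_s-R)=\frac{2R}{Q}+\sum_x\mu_x\int_{p_s-R}^{p_s+R}\frac{dy}{D(y-p_x)}.$$

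We bound the right side in three parts, each time using the choice of $k$.

- The first term is $2^{k+1}\le2^kN_0\le N_k$.
- Users with $|p_x-p_s|\le2R$ have total weight at most $2N_k$, and each of their integrals is at most $2\eta$. They contribute at most $4\eta N_k$.
- For $i\ge1$, users with $2^iR<|p_x-p_s|\le2^{i+1}R$ have total weight at most $2^{i+1}N_k$. For them $|y-p_x|\ge2^{i-1}R$, so each integral is at most $2RQ/(2^{i-1}R)^2\le8/4^i$. Summing over $i$, they contribute at most $16N_k$.

Hence $12\eta\le17+4\eta$. This is false, because $\eta\ge1+\ln4>17/8$. ∎

**Analysis via Duality.** Suppose that the input has $N$ payments. By (1), the following linear program is a relaxation of the offline problem. Here $z_j$ is the accepted fraction of payment $j$, and $y^j$ is the vector of balances after step $j$, with $y^0=0$.

$$(\mathcal P):\quad\max\sum_ja_jv_jz_j\quad\text{s.t.}\quad y^j=y^{j-1}+a_jz_j(e_{t_j}-e_{s_j}),\quad|y^j_u|\le b(u),\quad0\le z_j\le1.$$

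Any sequence of prices gives a dual solution. We use weak duality in the following form, where $x^+=\max\{x,0\}$.

**Lemma 3.6.** *Let $p^0,\dots,p^N\in\mathbb R^T$ and $\gamma_j=p^{j-1}_{t_j}-p^{j-1}_{s_j}$. Then*

$$\mathrm{OPT}\le\sum_ja_j(v_j-\gamma_j)^++\sum_{j,u}b(u)\,|p^j_u-p^{j-1}_u|+\sum_ub(u)\,|p^N_u|. \tag{7}$$

*Proof.* Any feasible solution of $\mathcal P$ has $a_jv_jz_j\le a_j(v_j-\gamma_j)^++a_jz_j\gamma_j$. Summation by parts gives

$$\sum_ja_jz_j\gamma_j=\sum_j\langle p^{j-1},y^j-y^{j-1}\rangle=\langle p^N,y^N\rangle-\sum_j\langle p^j-p^{j-1},y^j\rangle.$$

Now apply $|y^j_u|\le b(u)$. ∎

**Constructing the dual solution.** Let $p^j$ be the prices of Algorithm 1 after step $j$. For an accepted payment $j$, let $\gamma_j(\xi)$ be the function from Lemma 3.4, so that $\gamma_j(0)=\gamma_j$. We bound (7) in terms of

$$Z=\sum_{j\text{ accepted}}\int_0^{a_j}\big(1+|\gamma_j(\xi)|\big)\,d\xi.$$

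**Claim 3.7.** *$Z\le7\,\mathrm{ALG}$.*

*Proof.* By (3), $\int_0^{a_j}\gamma_j(\xi)\,d\xi$ is the change in $\Phi$ during payment $j$. These changes sum to the final value of $\Phi$, which is nonnegative. Since $|\gamma|=2\gamma^+-\gamma$, Lemma 3.4(3) gives

$$Z\le\sum_{j\text{ accepted}}a_j(1+6v_j)\le7\,\mathrm{ALG}.\qquad∎$$

*Proof of the first part of Theorem 3.1.* Rejected payments contribute nothing to the first sum in (7). By Lemma 3.4(2), accepted payments contribute at most

$$\sum_{j\text{ accepted}}a_j\big(v_j+|\gamma_j(0)|\big)\le\mathrm{ALG}+2Z.$$

Since $b(u)\le\Delta\mu_u$, Lemma 3.4(1) bounds the second sum by $8\Delta Z/w$. Since $p^0=0$, the third sum is at most the second. Therefore

$$\mathrm{OPT}\le\mathrm{ALG}+\Big(2+\frac{16\Delta}{w}\Big)Z\le(15+2688\,\eta\,\Gamma)\,\mathrm{ALG}.\qquad∎$$

### 3.2 Unit Payments

For unit payments, linear prices suffice and give a sharper constant. Let $\delta=\lfloor2\sigma\rfloor\ge2$.

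> **Algorithm 2.** Accept a payment from $s$ to $t$ if and only if $r_t-r_s\le\delta-2$. Route it along any path of positive residual capacity.

**Lemma 3.8.** *Algorithm 2 maintains $r(S)\le\frac\delta2|S||\bar S|$ for all $S\subseteq T$, and can route every payment that it accepts.*

*Proof.* Let $q(k)=\frac\delta2k(n-k)$. Suppose that the balances $r'$ after an accepted payment are the first to violate the bound, on a set $S$ of size $k$. Then $t\in S$ and $s\notin S$. The payment does not change the total balance of $S\setminus\{t\}$ or of $S\cup\{s\}$. Hence

$$r'_t-r'_s=2r'(S)-r'(S\setminus\{t\})-r'(S\cup\{s\})>2q(k)-q(k-1)-q(k+1)=\delta.$$

This contradicts the acceptance rule.

All residual capacities are integers. If no route existed, some cut separating $s$ from $t$ would be saturated toward $t$. The set $S$ of users on the side of $t$ would then have $r'(S)>b(S)\ge\sigma|S||\bar S|\ge q(|S|)$, which we have just ruled out. ∎

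*Proof of the second part of Theorem 3.1.* Apply Lemma 3.6 with the prices $p=r/(\delta-1)$. A payment is rejected exactly when $\gamma_j\ge1$.

An accepted payment changes $\|r\|_2^2/2$ by $r_t-r_s+1$, and these changes have a nonnegative sum. Thus $\sum_{j\text{ accepted}}\gamma_j\ge-\mathrm{ALG}/(\delta-1)$, and the first sum in (7) is at most $(1+\frac1{\delta-1})\mathrm{ALG}$. The second sum is at most $\frac{2\Delta}{\delta-1}\mathrm{ALG}$. The third is at most $n\Delta^2$, which does not depend on the input. ∎

If $\lambda(s,t)=\Delta$ for all pairs, then $\rho=\Delta/\sigma$, and this ratio tends to $\rho+1$ as the capacities are scaled up.

## 4 Lower Bounds

We now state our lower bounds formally.

**Theorem 4.1.**

1. *On every network, every randomized algorithm has competitive ratio at least $\rho\,(1+\lfloor\log_2m\rfloor)/16$. For $m=1$ and integer capacities, the ratio is at least $\rho$.*
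2. *If $b(S)<\frac m2|S||\bar S|$ for some $S$, then no deterministic algorithm has a finite ratio.*
3. *If payments come with prescribed paths, then every randomized algorithm has ratio at least $2^{k-1}$ on the $2\times k$ grid with $k\ge2$, $T=V$, equal integer capacities and $m=1$.*
4. *For all integers $k\ge2$ and $B\ge1$, there is a tree with $2k$ users and all capacities at least $B$ on which every randomized algorithm has ratio at least $2^{k-3}$, even for $m=1$.*

**Intuition.** The optimum can ignore any prefix of the input, so the adversary may first lead the algorithm to any reachable state. From that state, a competitive algorithm must still be able to move some distance along every direction $e_t-e_s$. The set of reachable states therefore behaves like a sum of segments, one for each pair. For randomized algorithms we apply this reasoning to *expected* states, which an oblivious adversary can compute.

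**Lemma 4.2.** *Let $z_1,\dots,z_K\in\mathbb R^d$ be nonzero and pairwise nonparallel, and let $\nu\in\mathbb R^d$. There is a constant $C$, depending only on these vectors, with the following property.*

*Let $\mathcal R\subseteq\mathbb R^d$ be nonempty and bounded, let $W_1,\dots,W_K$ be reals, and let $\zeta\ge0$. Suppose that for every $x\in\mathcal R$ and every $i$, there are points $x',x''\in\mathcal R$ and reals $\alpha',\alpha''$ with*

$$\alpha'-\alpha''\ge W_i,\qquad\|x'-x-\alpha'z_i\|_\infty\le\zeta,\qquad\|x''-x-\alpha''z_i\|_\infty\le\zeta.$$

*Then*

$$\sup_{x\in\mathcal R}\langle\nu,x\rangle-\inf_{x\in\mathcal R}\langle\nu,x\rangle\ \ge\ \sum_iW_i\,|\langle\nu,z_i\rangle|-C\zeta.$$

*Proof.* By discarding or negating vectors, assume that $\langle\nu,z_i\rangle>0$ for all $i$. The vectors $z_i/\langle\nu,z_i\rangle$ are distinct, so we can choose $\theta$ such that the numbers $\tau_i=-\langle\theta,z_i\rangle/\langle\nu,z_i\rangle$ are distinct. Choose $\epsilon>0$ so that the intervals $[\tau_i-\epsilon,\tau_i+\epsilon]$ are disjoint.

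The function $h(\tau)=\sup_{x\in\mathcal R}\langle\theta+\tau\nu,x\rangle$ is convex. All its slopes lie between the infimum and the supremum in the statement.

The vector $\theta_i=\theta+\tau_i\nu$ is orthogonal to $z_i$. For any $x\in\mathcal R$, using $x'$ at $\tau_i+\epsilon$ and $x''$ at $\tau_i-\epsilon$ gives

$$h(\tau_i+\epsilon)+h(\tau_i-\epsilon)\ge2\langle\theta_i,x\rangle+\epsilon W_i\langle\nu,z_i\rangle-2\zeta\big(\|\theta_i\|_1+\epsilon\|\nu\|_1\big).$$

Take the supremum over $x$ and divide by $\epsilon$. With $C_i=2\|\theta_i\|_1/\epsilon+2\|\nu\|_1$, we get

$$\frac{h(\tau_i+\epsilon)-h(\tau_i)}{\epsilon}-\frac{h(\tau_i)-h(\tau_i-\epsilon)}{\epsilon}\ge W_i\langle\nu,z_i\rangle-C_i\zeta.$$

By convexity, these increases in slope sum to at most the length of the range of slopes of $h$. The lemma follows with $C=\sum_iC_i$. ∎

### 4.1 An $\Omega(\rho\log 2m)$ Lower Bound

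Fix a $c$-competitive randomized algorithm, an input $I$, and two users $s,t$. Consider all finite continuations of $I$ that contain only payments between $s$ and $t$. For each of them, take the expected net amount that the algorithm transfers from $s$ to $t$ during the continuation. Let $W$ be the supremum of these amounts minus their infimum. It is finite by (1).

**Lemma 4.3.** *Let $J=\lfloor\log_2m\rfloor$. Then $W\ge(J+1)\lambda(s,t)/(8c)$. For $m=1$ and integer capacities, $W\ge2\lambda(s,t)/c$.*

*Proof.* Round every capacity down to a multiple of $2^J$. Since $B_e\ge m$, this loses at most a factor of two. Hence there is an acyclic $s$–$t$ flow of value $A\ge\lambda(s,t)/2$ that consists of paths carrying $2^J$ units each.

Let *batch $i$* consist of $A/2^i$ payments of size $2^i$ from $s$ to $t$. We extend $I$ in phases. At the start of a phase, let $x_i$ be the expected volume that the algorithm would accept from batch $i$ if it were shown batches $J,J-1,\dots,0$ in this order. Then $\sum_ix_i\le W$. Its expected gain from batches $J,\dots,i$ is $g_i=\sum_{l\ge i}x_l/2^l$, and

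$$\sum_{i=0}^J2^ig_i\le2\sum_lx_l\le2W.$$

Choose $i$ with $2^ig_i\le2W/(J+1)$. The phase consists of batches $J,\dots,i$, followed by $A/2^J$ return payments of size $2^J$ from $t$ to $s$. Let $X$ be the sum of $A/2^i$ over all phases.

**Bounding OPT.** The offline solution rejects all of $I$. In each phase it accepts batch $i$ and the return payments, which restores every channel. Thus $\mathrm{OPT}\ge X$, and $X$ grows without bound.

**Bounding ALG.** The expected gain from the batches is at most $2WX/((J+1)A)$. The expected volume of accepted return payments exceeds that of accepted batch payments by at most $W$. Return payments have the largest size used in the phases, so their expected gain exceeds that of the batches by at most $W$. Hence

$$\mathbb E[\mathrm{ALG}]\le|I|+W+\frac{4W}{(J+1)A}\,X.$$

Letting the number of phases grow gives $W\ge(J+1)A/(4c)$, which proves the first claim.

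For the second claim, write $\lambda=\lambda(s,t)$. Present $\lambda$ unit payments from $t$ to $s$. Then present blocks of $2\lambda$ unit payments in alternating directions, starting from $s$. The offline solution accepts all of these by alternating between an integral maximum flow and its reverse. The algorithm gains at most $W$ per block in expectation, so $W\ge2\lambda/c$. ∎

*Proof of Theorem 4.1(1).* Let $\mathcal R$ be the set of the algorithm's expected balance vectors over all finite inputs, and let $S$ attain $\rho$. Apply Lemma 4.2 with $\zeta=0$, with the directions $e_t-e_s$ for $s\in\bar S$ and $t\in S$, and with $\nu$ the indicator vector of $S$. Each $W_i$ may be taken arbitrarily close to the bound in Lemma 4.3. By (1),

$$2b(S)\ge\frac{J+1}{8c}\sum_{s\in\bar S,\,t\in S}\lambda(s,t).$$

This gives $c\ge\rho(J+1)/16$. In the same way, the second claim of Lemma 4.3 gives $c\ge\rho$. ∎

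### 4.2 Unbounded Competitiveness when Capacities are too Small

*Proof of Theorem 4.1(2).* Use only payments of size $m$, and consider a deterministic algorithm with a finite ratio. After any input, present payments between $s$ and $t$ in alternating directions. The offline solution can accept all of them, so the algorithm must eventually accept one.

The set of its reachable balance vectors therefore satisfies the hypothesis of Lemma 4.2 with $W_i=m$ and $\zeta=0$. With the directions and the vector $\nu$ used above, we get $2b(S)\ge m|S||\bar S|$ for every $S$. ∎

### 4.3 Exponential Lower Bounds

Both remaining bounds force the algorithm to keep room in exponentially many directions.

*Proof of Theorem 4.1(3).* Let all capacities equal $B$, and let $\mathcal R\subseteq[-B,B]^E$ be the set of expected flow vectors of a $c$-competitive algorithm. Each simple path has a signed incidence vector, and paths with different edge sets have nonparallel vectors.

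Apply the last paragraph of the proof of Lemma 4.3 to payments along one fixed path. It shows that after any input, the expected net amount sent along this path has range at least $2B/c$. Now let $\nu$ be the unit vector of a channel that lies on $K$ simple paths. Lemma 4.2 gives $2B\ge K\cdot2B/c$, so $c\ge K$.

In the $2\times k$ grid, a path that starts with the first channel of the top row may switch rows in any subset of the remaining $k-1$ columns. For this channel $K\ge2^{k-1}$. ∎

*Proof of Theorem 4.1(4).* The tree has a hub and users $u_i,u'_i$ for $i=1,\dots,k$. A channel of capacity $B$ joins the hub to $u_i$. A channel of capacity $H$ joins $u_i$ to $u'_i$, where $H$ is a large integer. Let $\mathcal R\subseteq[-H,H]^k$ be the set of expected vectors $(r_{u'_1},\dots,r_{u'_k})$ of a $c$-competitive algorithm.

Fix an input $I$ and a sign vector $z\in\{\pm1\}^k$ with $z_1=1$. Let $(x_i,y_i)$ be $(u_i,u'_i)$ if $z_i=1$, and $(u'_i,u_i)$ otherwise. Let $\pi_i$ be a unit payment from $x_i$ to $y_{i+1}$, with indices modulo $k$. Consider continuations of $I$ that use only these payments and their reverses. Let $n_i$ be the expected number of copies of $\pi_i$ accepted in the continuation, minus the expected number of accepted reverses.

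The expected flow on the $i$th hub channel changes by $n_{i-1}-n_i$, so $|n_{i-1}-n_i|\le2B$. With $\zeta=2kB$, we get $|n_i-n_1|\le\zeta$ for all $i$. The expected balance of $u'_i$ changes by $n_{i-1}$ if $z_i=1$, and by $-n_i$ otherwise. Hence the point of $\mathcal R$ moves by $n_1z$, up to an error of $\zeta$ in each coordinate. Let $W$ be the supremum of $n_1$ minus its infimum over all such continuations.

**Bounding OPT.** A *forward block* repeats $\pi_1,\dots,\pi_k$ exactly $H$ times. A *backward block* consists of the reverse payments in reverse order. We alternate the two blocks. The offline solution rejects $I$ and accepts every block in full. This is feasible, since each hub channel carries at most one unit and each other channel carries at most $H$. It gains $kH$ per block.

**Bounding ALG.** Each $n_i$ changes by at most $W+2\zeta$ during a block, so the expected gain per block is at most $k(W+2\zeta)$. It follows that $W\ge H/c-2\zeta$.

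The $2^{k-1}$ sign vectors are pairwise nonparallel. Lemma 4.2, with $\nu$ the first unit vector, gives

$$2H\ge2^{k-1}\Big(\frac Hc-2\zeta-1\Big)-C\zeta,$$

where $C$ depends only on $k$. If $c\le2^{k-3}$, the right side is at least $4H$ minus a quantity that depends only on $k$ and $B$. For large enough $H$ this is a contradiction. ∎

## References

[1] M. Ajtai, J. Aspnes, M. Naor, Y. Rabani, L. J. Schulman, and O. Waarts. Fairness in scheduling. *Journal of Algorithms* 29(2), 1998.

[2] G. Avarikioti, K. Besic, Y. Wang, and R. Wattenhofer. Online payment network design. arXiv:1908.00432, 2019.

[3] B. Awerbuch, Y. Azar, and S. Plotkin. Throughput-competitive on-line routing. *FOCS*, 1993.

[4] Y. Azar, N. Buchbinder, R. Levin, and O. Vardi. Competitive bundle trading. arXiv preprint, 2025.

[5] I. Bárány. On a class of balancing games. *Journal of Combinatorial Theory, Series A* 26, 1979.

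[6] M. Bastankhah, K. Chatterjee, M. A. Maddah-Ali, S. Schmid, J. Svoboda, and M. Yeo. Online admission control and rebalancing in payment channel networks. arXiv:2209.11936, 2022.

[7] M. Bienkowski, J. Dallot, D. Danelski, M. Pacut, and S. Schmid. Competitive transaction admission in PCNs: Online knapsack with positive and negative items. arXiv:2604.08205, 2026.

[8] P. Bunn and R. Ostrovsky. Asynchronous throughput-optimal routing in malicious networks. *ICALP*, 2010.

[9] P. Dandekar, A. Goel, R. Govindan, and I. Post. Liquidity in credit networks: A little trust goes a long way. *EC*, 2011.

[10] Y. Kanoria and P. Qian. Blind dynamic resource allocation in closed networks via mirror backpressure. *EC*, 2020.

[11] F. Münch and R. K. Wojciechowski. Ollivier Ricci curvature for general graph Laplacians: Heat equation, Laplacian comparison, non-explosion and diameter bounds. arXiv:1712.00875, 2017.

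[12] Y. Ollivier. Ricci curvature of Markov chains on metric spaces. *Journal of Functional Analysis* 256(3), 2009.

[13] V. Sivaraman et al. High throughput cryptocurrency routing in payment channel networks. *NSDI*, 2020.
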